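\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{nonumbering}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{convention}{Conventions}

\begin{document}

\title[CM cycles do not generate the Griffiths group]{Complex multiplication cycles do not generate the Griffiths group}
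\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} When $3$ divides $N$, we show that the Griffiths group of the Kuga--Sato threefold of level $N$ has infinite rank modulo complex multiplication cycles. In particular, the square of the universal elliptic curve of level $N$ does not have the Franchetta property.
\end{abstract}

\maketitle

The {\em Kuga--Sato threefold\/} of level $N\ge 3$ is a smooth projective model $W_N\to X(N)$ of the fibre square of the universal elliptic curve $\EE_N\to Y(N)$. When a fibre of $\EE_N$ has complex multiplication, the graphs of its endomorphisms give rise to a homologically trivial $1$-cycle on $W_N$, called a {\em CM cycle\/} or {\em Heegner cycle\/}. Schoen \cite{S1} proved that these cycles generate a subgroup of infinite rank in the Griffiths group of $W_N$. His theorem has since been extended to Shimura curves, to higher weights and to a fixed CM field \cite{Bes}, \cite{Bu}, \cite{BDLP}, \cite{Li}. CM cycles are also the main tool for testing the Beilinson--Bloch conjecture for modular forms \cite{S4}, \cite{Zh}, \cite{Du}. This raises a basic question:

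\begin{question}\label{ques} Do the CM cycles generate the Griffiths group of $W_N$, up to torsion?
\end{question}

CM cycles lie in fibres, so this is a question about $0$-cycles on the generic fibre. A smooth projective family has the {\em Franchetta property\/} if a cycle with $\QQ$-coefficients on the total space is rationally trivial on the fibres as soon as it is homologically trivial on the fibres. This property is conjectured for the universal polarized K3 surface \cite{OG}, and for locally complete families of hyperk\"ahler varieties \cite{FLV}. It holds for $\EE_N\to Y(N)$, because the Mordell--Weil group is finite \cite{Sho}. If it held for the fibre square, then modulo torsion every homologically trivial $1$-cycle on $W_N$ would come from the fibres.

To our knowledge, neither question \ref{ques} nor the Franchetta property for the fibre square had been decided for any $N$. Non-torsion elements in Albanese kernels over function fields of curves are known \cite{S2}, \cite{GGP}, \cite{Kahn}, but those works concern constant surfaces. This note answers both questions in the negative, for all levels divisible by $3$:

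\begin{nonumbering}[=theorem \ref{main}] Let $N$ be a multiple of $3$. There is an infinite sequence of homologically trivial $1$-cycles on $W_N$ that are linearly independent modulo algebraic equivalence and modulo all curves contained in fibres of $W_N\to X(N)$.
\end{nonumbering}

In concrete terms, let $C$ be the cubic $x^3+y^3+z^3=3txyz$ over the field $\C(t)$. Then $C$ has only finitely many rational points, whereas the Chow group of $0$-cycles of $C\times C$ has infinite rank (corollary \ref{cor}).

We work on the total space $W_3$, and distinguish cycles by the ramification of their fields of definition. For a prime $p\equiv 11 \pmod{12}$, there is an element $\sigma_p$ of the inertia group at $p$ that fixes all CM points of $Y(3)$ at once. On the other hand, $W_3$ is in correspondence with a product $S\times E$, where $E$ is the Fermat cubic and $S$ is a K3 surface with an elliptic fibration over a {\em ramified\/} double cover of $Y(3)$. Graphs of $p$-isogenies from $E$ to fibres of $S$ give cycles on which $\sigma_p$ acts by $-1$.

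Several ingredients are borrowed. The link between $W_3$ and $E^3$ was found by Schoen (cf. \cite{S2}, \cite{S5}), who used it to move CM cycles from $W_3$ to $E^3$. Our cycles on $S\times E$ are modelled on the generalized Heegner cycles of \cite{BDP}. To see that they are not torsion (proposition \ref{nontors}), we use the method of \cite{S1}, which combines an Abel--Jacobi estimate with a bound on torsion due to Bloch \cite{B2}; cf. also \cite{BDLP}, \cite{Li}.

\vskip0.6cm

\begin{convention} We write $A^i(X)$ for the Chow group of codimension $i$ cycles, and $B^i(X)$ for its quotient by algebraic equivalence. A subscript $hom$ denotes homologically trivial classes, so that $B^i_{hom}(X)$ is the Griffiths group. We fix $\Qb\subset\C$ and put $\rho=e^{2\pi i/3}$.

Groups of cycles modulo algebraic equivalence do not change under extension of algebraically closed fields. Hence, if $X$ is defined over a number field $k$, then $\Gal(\Qb/k)$ acts on $B^i(X_\C)=B^i(X_{\Qb})$.
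\end{convention}

\section{Preliminaries}

\subsection{The Hesse pencil}\label{hesse}

Let $Y$ be the affine $t$-line with the points $t^3=1$ removed, and let $\EE\to Y$ be the family of cubics
\[ C_t\colon\ \ F_t:=x^3+y^3+z^3-3txyz=0\ ,\]
with origin $(1:-1:0)$. The $3$-torsion points are the nine base points of the pencil, which are defined over $\QQ(\rho)$. We choose a basis among them, and call it the {\em standard level structure\/}.

This family is a fine moduli space over $\ZZ[1/3,\rho]$ \cite{Ig}. That is, given an elliptic curve over a $\ZZ[1/3,\rho]$-scheme and a level $3$ structure with the same Weil pairing as the standard one, there is a unique $t$ and a unique isomorphism with $C_t$ respecting the level structures. In particular $\EE\to Y$ is $\EE_3\to Y(3)$.

We write $E:=C_0$ for the Fermat cubic, and fix a uniformization $E(\C)=\C/(\ZZ+\ZZ\rho)$. We let $\eta$ be the corresponding $1$-form, with periods $\ZZ+\ZZ\rho$.

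The pencil defines a rational elliptic surface with four fibres of type $I_3$, lying over $t^3=1$ and $t=\infty$. Its fibre square over $\PP^1$ has $36$ nodes. Blowing these up, we obtain a smooth projective threefold $W=W_3$.

\begin{proposition}[Schoen \cite{S3}]\label{rigid} One has $h^{3,0}(W)=1$ and $h^{2,1}(W)=0$.
\end{proposition}

Let $\omega_W$ be a non-zero holomorphic $3$-form on $W$. By proposition \ref{rigid}, its periods form a lattice $\Lambda\subset\C$, and the Abel--Jacobi map is the homomorphism
\[ \Phi\colon\ A^2_{hom}(W)\ \to\ \C/\Lambda\ ,\qquad \Phi(\partial R)=\int_R\omega_W\ .\]
Since $h^{2,1}(W)=0$, the map $\Phi$ vanishes on algebraically trivial cycles.

\subsection{Torsion in the Griffiths group}

The next lemma is a version of an argument of Bloch \cite{B2} and Schoen \cite{S1}.

\begin{lemma}\label{tors} Let $k$ be a number field over which $W$ is defined. Take two places of $k$ where $W$ has good reduction, with different residue characteristics $\ell_1,\ell_2$. Let $g_1,g_2\in\Gal(\Qb/k)$ be positive powers of Frobenius elements at these places. Then there is an integer $M\ge 1$ with the following property: if $z\in A^2_{hom}(W_{\Qb})$ is fixed by $g_1$ and $g_2$, and its class in $B^2(W)$ is torsion, then $M\,\Phi(z)=0$.
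\end{lemma}

\begin{proof} For each prime $r$, there is an exact sequence
\[ 0\to H^3(W_{\Qb},\ZZ_r(2))\otimes\QQ_r/\ZZ_r\to H^3(W_{\Qb},\QQ_r/\ZZ_r(2))\to H^4(W_{\Qb},\ZZ_r(2))_{tors}\to 0\ .\]
By the Weil conjectures \cite{De}, for $r\ne\ell_i$ the determinant of $g_i-1$ on $H^3(W_{\Qb},\QQ_r(2))$ is a non-zero rational number $d_i$, independent of $r$. The $g_i$-invariants of the left-hand group then have order $\vert d_i\vert_r^{-1}$. The right-hand group is finite, and is zero for almost all $r$. Since $\ell_1\ne\ell_2$, the subgroup of $H^3(W_{\Qb},\QQ/\ZZ(2))$ fixed by both $g_1$ and $g_2$ is finite. Let $M$ be its order.

Bloch \cite{B1} constructs a Galois-equivariant homomorphism
\[ \lambda\colon\ A^2(W_{\Qb})_{tors}\ \to\ H^3(W_{\Qb},\QQ/\ZZ(2))\ .\]
On homologically trivial torsion cycles it agrees, up to sign, with $\Phi$ followed by the natural injection of $(\C/\Lambda)_{tors}\cong H^3(W,\ZZ(2))\otimes\QQ/\ZZ$ into $H^3(W,\QQ/\ZZ(2))$ \cite[Proposition 3.7]{B1}.

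Let $z$ be as in the statement. The group of algebraically trivial classes in $A^2(W_{\Qb})$ is divisible, so $z=a+y$ with $a$ algebraically trivial and $y$ torsion. The class $g_iy-y=a-g_ia$ is both torsion and algebraically trivial, and is therefore killed by $\lambda$. Thus $\lambda(y)$ is fixed by $g_1$ and $g_2$, and $M\,\Phi(z)=M\,\Phi(y)=0$.
\end{proof}

\subsection{Tame inertia and CM points}

\begin{notation}\label{sigma} From now on, $p$ denotes a prime with $p\equiv 11\pmod{12}$. For each $p$ we fix a valuation $v$ on $\Qb$ with $v(p)=1$, and write $I_p\subset\Gal(\Qb/\QQ(\rho))$ for its inertia group. A pro-$2$ Sylow subgroup of $I_p$ is isomorphic to $\ZZ_2$. Let $\gamma$ be a topological generator of such a subgroup, and let $2^e$ be the largest power of $2$ dividing $p+1$. We define
\[ \sigma_p:=\gamma^{2^e}\ \in\ I_p\ .\]
\end{notation}

\begin{lemma}\label{inertia} The element $\sigma_p$ has the following properties.

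\noindent
(i) If $t\in Y(\Qb)$ and $C_t$ has complex multiplication, then $\sigma_p$ fixes $t$ and every endomorphism of $C_t$.

\noindent
(ii) Every subgroup of $E[p]$ is stable under $\sigma_p$.

\noindent
(iii) If $s\in\Qb$ has valuation $v(s)=1/(2p+2)$, then $\sigma_p(s)\ne s$.
\end{lemma}

\begin{proof} (i) Let $K$ be the CM field of $C_t$, and write $C_t(\C)=\C/\mathfrak a$ with $\mathfrak a\subset K$. We recall the main theorem of complex multiplication \cite[Theorem 5.4]{Shi}. If $\sigma\in\Gal(\Qb/K)$ acts on $K^{ab}$ as the Artin symbol of an id\`ele $u$, then there is a uniformization $C_{\sigma t}(\C)=\C/u^{-1}\mathfrak a$ for which the action of $\sigma$ on torsion points is
\[ u^{-1}\colon\ K/\mathfrak a\ \to\ K/u^{-1}\mathfrak a\ .\]
Suppose $u$ lies in the subgroup $\ZZ_p^\times\subset(\OO_K\otimes\ZZ_p)^\times$. Then $u^{-1}\mathfrak a=\mathfrak a$, the action of $u$ on the $3$-torsion is trivial, and $\sigma$ fixes $\rho$. So $C_t$ and $C_{\sigma t}$ are isomorphic together with their standard level structures, which means that $\sigma t=t$.

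Let $Q$ be the image of $(\OO_K\otimes\ZZ_p)^\times$ in $\Gal(K^{ab}/K)$, divided by the image of $\ZZ_p^\times$. Class field theory gives a homomorphism
\[ I_p\cap\Gal(\Qb/K)\ \to\ Q\ ,\]
and we have just seen that its kernel fixes $t$. The group $Q$ is a quotient of $(\OO_K\otimes\ZZ_p)^\times/\ZZ_p^\times$. The latter is the product of a pro-$p$ group and a group of order $p+1$, $p-1$ or $1$, according as $p$ is inert, split or ramified in $K$.

Because $p\equiv 3\pmod 4$, the number $p-1$ is not divisible by $4$. In the first two cases, $\gamma$ fixes $K$ and its image in $Q$ therefore has order dividing $2^e$. In the third case, $\gamma^2$ fixes $K$ and has trivial image in $Q$. In all cases $\sigma_p$ fixes $K$ and $t$. An endomorphism of $C_t$ is determined by the element of $K$ by which it multiplies $1$-forms, so it is fixed as well.

(ii) The prime $p$ is inert in $\ZZ[\rho]$, and $\Gal(\Qb/\QQ(\rho))$ acts on $E[p]$ through $(\ZZ[\rho]/p)^\times=\FF_{p^2}^\times$. Hence it acts on the set of subgroups of order $p$ through $\FF_{p^2}^\times/\FF_p^\times$. This group has order $p+1$, so the image of $\gamma$ has order dividing $2^e$.

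(iii) Sending $\sigma$ to the residue class of $\sigma(s)/s$ defines a homomorphism $I_p\to\overline{\FF}_p^\times$, which depends only on $v(s)$. Taking $s=p^{1/(2p+2)}$, one sees that its image is cyclic of order $2p+2$. The image of $\gamma$ thus has order $2^{e+1}$, and the image of $\sigma_p$ is $-1$.
\end{proof}

\subsection{Isogenies from the Fermat cubic}

\begin{lemma}\label{isog} Let $G\subset E[p]$ be a subgroup of order $p$. There exist $t\in Y(\Qb)$ with
\[ v(t)=\frac{1}{p+1}\]
and an isogeny $\varphi\colon E\to C_t$ with kernel $G$. Any $\sigma\in\Gal(\Qb/\QQ(\rho))$ with $\sigma G=G$ fixes both $t$ and $\varphi$.
\end{lemma}

\begin{proof} As $p\equiv 2\pmod 3$, the reduction $\bar E$ of $E$ at $v$ is supersingular. Its only subgroup scheme of order $p$ is the kernel of Frobenius, so the reduction of $E/G$ is isomorphic to $\bar E^{(p)}=\bar E$. We transport the standard level structure of $\bar E$ along such an isomorphism, and lift it to $E/G$. By \S\ref{hesse}, this gives an isomorphism $E/G\cong C_t$ with $v(t)>0$.

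For an elliptic curve with good reduction, define its {\em height\/} to be the valuation of its Hasse invariant modulo $p$, truncated at $1$. We use two standard facts:
\begin{itemize}
\item the Hasse invariant has simple zeros on $Y$ modulo $p$ (Igusa, \cite[Theorem 12.4.3]{KM});
\item if a curve has height at least $p/(p+1)$, then its quotient by any subgroup of order $p$ has height $1/(p+1)$ (Lubin, \cite[Theorem 3.10.7]{Ka}).
\end{itemize}
By the first fact, $C_{t'}$ has height $\min(v(t'),1)$ whenever $v(t')>0$. In particular $E$ has height $1$, and the second fact gives $v(t)=1/(p+1)$.

For the last assertion, note that $\sigma$ fixes $E[3]$ pointwise. The isogenies $\varphi\colon E\to C_t$ and $\sigma\varphi\colon E\to C_{\sigma t}$ thus have the same kernel, and send one and the same basis of $E[3]$ to the standard level structure. So they differ by an isomorphism $C_t\to C_{\sigma t}$ that respects standard level structures. By \S\ref{hesse}, we have $\sigma t=t$ and this isomorphism is the identity.
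\end{proof}

\section{Construction of the cycles}

We begin with the relation between $W$ and $E^3$. A correspondence between them is due to Schoen (cf. \cite{S2}, \cite{S5}); we give a direct proof of what is needed.

\begin{lemma}\label{dom} There is a dominant rational map $E^3\dashrightarrow W$.
\end{lemma}

\begin{proof} Let $\EE'\to Y$ be the family of curves
\[ C'_t\colon\ \ u_1+u_2+u_3=3t\ ,\quad u_1u_2u_3=1\ .\]
The map $(x:y:z)\mapsto (x^2/yz,\ y^2/xz,\ z^2/xy)$ identifies $C'_t$ birationally with the quotient of $C_t$ by the translation $(x:y:z)\mapsto(x:\rho y:\rho^2z)$. The dual isogeny gives a dominant rational map $\EE'\dashrightarrow\EE$ over $Y$. It therefore suffices to dominate the irreducible threefold $\EE'\times_Y\EE'$.

Write $E$ in the form $c^3=(a-b_1)(a-b_2)(a-b_3)$ with $b_j=\rho^j$, and let $(a_i,c_i)$ be the coordinates on the $i$th factor of $E^3$. For $\pi\in\mathfrak S_3$, put
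\[ u_\pi:=\frac{1}{c_1c_2c_3}\prod_{i=1}^3\,(a_i-b_{\pi(i)})\ .\]
The matrix $(a_i-b_j)$ has rank at most $2$, and expanding its determinant gives
\[ \sum_{\pi\ {\rm even}}u_\pi=\sum_{\pi\ {\rm odd}}u_\pi\ .\]
Each pair $(i,j)$ occurs in exactly one even and one odd permutation, so that
\[ \prod_{\pi\ {\rm even}}u_\pi=\prod_{\pi\ {\rm odd}}u_\pi=1\ .\]
It remains to see that $(u_\pi)_\pi$ is generically finite on $E^3$. (The common sum is then non-constant, and we obtain a dominant map to $\EE'\times_Y\EE'$.)

Put $x_i=(a_i-b_1)/(a_i-b_2)$. Then $(a_i-b_3)/(a_i-b_2)=\mu x_i+\nu$ for non-zero constants $\mu,\nu$. Among the ratios $u_\pi/u_{\pi\circ(12)}$ we find
\[ r=\frac{x_1}{x_2}\qquad\hbox{and}\qquad r'=\frac{\mu x_1+\nu}{\mu x_2+\nu}\ .\]
We recover $x_2=\nu(r'-1)/\bigl(\mu(r-r')\bigr)$, and hence $a_2$. By symmetry all the $a_i$ are rational functions of the $u_\pi$, which proves generic finiteness.
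\end{proof}

\begin{notation}\label{k3} Let $S\to\PP^1$ be the relatively minimal elliptic surface over the $s$-line whose generic fibre is $C_{s^2}$. Let $\iota$ be the involution of $S$ induced by $s\mapsto -s$.
\end{notation}

The surface $S$ has six fibres of type $I_3$, over $s^6=1$, and one fibre of type $I_6$, over $s=\infty$. Its Euler number is $24$, so it is a K3 surface. Consider the $2$-form
\[ \omega_S:=ds\wedge\Res\frac{x\,dy\wedge dz+y\,dz\wedge dx+z\,dx\wedge dy}{F_{s^2}}\ .\]
The residue generates the Hodge bundle over $s\ne\infty$. That bundle has degree $2$, so the residue has a double zero at $s=\infty$, which cancels the double pole of $ds$. Hence $\omega_S$ is holomorphic and nowhere zero. Clearly $\iota^\ast\omega_S=-\omega_S$.

\begin{proposition}\label{corr} There is a correspondence $\Theta\in A^3(S\times E\times W)$, defined over $\Qb$, such that $\Theta^\ast\omega_W$ is a non-zero multiple of $\omega_S\wedge\eta$.
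\end{proposition}

\begin{proof} The zero section and the fibre components span a sublattice of $H^2(S,\ZZ)$ of rank $2+6\cdot 2+5=19$. So the transcendental part $T\subset H^2(S,\QQ)$ has dimension at most $3$. The automorphism
\[ \bigl((x:y:z),s\bigr)\ \mapsto\ \bigl((\rho x:y:z),\rho s\bigr)\]
has order $3$ and multiplies $\omega_S$ by $\rho^2$. The Hodge structure $T$ is irreducible, so this automorphism makes it a vector space over $\QQ(\rho)$. It follows that $\dim T=2$, and that $T$ has endomorphism field $\QQ(\rho)$.

By Shioda--Inose \cite{SI}, a K3 surface of Picard number $20$ has a rational map of degree $2$ onto the Kummer surface of a product $E_1\times E_2$ of isogenous CM elliptic curves, and this product has the same transcendental Hodge structure as the K3 surface. In our case the CM field is $\QQ(\rho)$, so $E_1$ and $E_2$ are isogenous to $E$. Thus $S$ and $E^2$ dominate one and the same Kummer surface. Resolving a component of the fibre product, we get a smooth projective surface $S'$ with generically finite maps to $S$ and to $E^2$, on which the two pulled-back $2$-forms are proportional.

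Now combine this with lemma \ref{dom}. A suitable smooth projective model $X$ of $S'\times E$ has generically finite morphisms
\[ S\times E\ \xleftarrow{\ f\ }\ X\ \xrightarrow{\ g\ }\ W\ ,\]
where $g$ factors rationally through $E^3$. Since $h^{3,0}(E^3)=1$, the form $g^\ast\omega_W$ is a non-zero multiple of $f^\ast(\omega_S\wedge\eta)$. So $(f,g)_\ast[X]$ acts on $\omega_W$ as required. We take for $\Theta$ an algebraically equivalent cycle defined over $\Qb$.
\end{proof}

We fix $\Theta$, and rescale $\omega_W$ so that $\Theta^\ast\omega_W=\omega_S\wedge\eta$.

\begin{notation}\label{cycles} Let $G_p\subset E[p]$ be the subgroup generated by $1/p\in\C/(\ZZ+\ZZ\rho)$. Multiplication by $p$ identifies $E/G_p$ with $\C/(\ZZ+\ZZ p\rho)$. Let
\[ \varphi_p\colon\ E\ \to\ C_{t_p}\]
be an isogeny with kernel $G_p$ as in lemma \ref{isog}, and choose a square root $s_p$ of $t_p$.

The fibres of $S\times E\to\PP^1$ over $s_p$ and over $-s_p$ are both equal to $C_{t_p}\times E$. We let $Z_p^{\pm}$ be the difference of graphs $\Gamma_{\varphi_p}-\Gamma_{-\varphi_p}$, placed in the fibre over $\pm s_p$. Finally, we set
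\[ z_p:=\Theta_\ast(Z_p^+-Z_p^-)\ \in\ A^2(W_{\Qb})\ .\]
We fix a number field $k\ni\rho$ over which $S$, $W$ and $\Theta$ are defined.
\end{notation}

\begin{lemma}\label{galois} (i) If $\sigma\in\Gal(\Qb/k)$ satisfies $\sigma G_p=G_p$, then $\sigma z_p=\pm z_p$.

\noindent
(ii) If $p$ is unramified in $k$, then $\sigma_pz_p=-z_p$.
\end{lemma}

\begin{proof} In case (i), $\sigma$ fixes $t_p$ and $\varphi_p$ by lemma \ref{isog}. So it fixes $Z_p^+$ and $Z_p^-$ if $\sigma s_p=s_p$, and exchanges them otherwise. By lemma \ref{inertia}(ii), this applies to $\sigma_p$. Since $v(s_p)=1/(2p+2)$, lemma \ref{inertia}(iii) shows that $\sigma_p$ exchanges the two cycles.
\end{proof}

\section{An intermediate result}

\begin{proposition}\label{nontors} For all sufficiently large $p\equiv 11\pmod{12}$, the cycle $z_p$ is homologically trivial and has infinite order in $B^2(W)$.
\end{proposition}

The proof rests on the following computation.

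\begin{lemma}\label{aj} There is a finite set $\Sigma\subset\C$ with the following property. For large $p$, the cycle $z_p$ is homologically trivial and
\[ \Phi(z_p)=\kappa_p+\varepsilon_p\quad\hbox{in}\ \C/\Lambda\ ,\]
where $\kappa_p\in\Sigma$, and the $\varepsilon_p$ are non-zero complex numbers tending to $0$ as $p\to\infty$.
\end{lemma}

\begin{proof} Consider one of the seven singular fibres of $S$, say of type $I_m$. Over a small punctured disc around it, $S$ is the family of tori $\C/(\ZZ+\ZZ\tau)$, where $q=e^{2\pi i\tau/m}$ is a coordinate on the disc and $\hbox{Im}\,\tau>1$. Let $w$ be the coordinate on $\C$. Then $(q,e^{2\pi iw})$ are coordinates on $S$ along the identity component of the singular fibre, away from its nodes. As $\omega_S$ is nowhere zero, we have
\[ \omega_S=h(\tau)\,d\tau\wedge dw\ ,\qquad h(\tau)=\sum_{n\ge 1}h_nq^n\ ,\qquad h_1\ne 0\ .\]
Let $\mathsf A$ and $\mathsf B$ be the loops in the fibres with periods $1$ and $\tau$. Let $\alpha$ and $\beta$ be the loops in $E$ with periods $1$ and $\rho$.

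The $j$-invariant of $C_{t_p}$ is $j(p\rho)$, which tends to infinity with $p$. So for large $p$, the point $s_p$ lies in one of the seven discs. It corresponds to a value
\[ \tau_p=p\rho+n_p\ ,\qquad n_p\in\ZZ\ ,\]
and we may choose $n_p$ so that $\hbox{Re}\,\tau_p\in\{\frac12,\frac32,\ldots,m-\frac12\}$. The only automorphisms of $C_{t_p}$ are $\pm 1$, so in these coordinates $\varphi_p$ is multiplication by $\pm p$. The sign only affects the sign of $z_p$, and we assume it is $+$. Then
\[ (\varphi_p)_\ast\alpha=p\,\mathsf A\ ,\qquad (\varphi_p)_\ast\beta=\mathsf B-n_p\mathsf A\ .\]
In $H_2(C_{t_p}\times E,\ZZ)$, it follows that
\begin{equation}\label{class}
[Z_p^+]=2\bigl((\varphi_p)_\ast\alpha\times\beta-(\varphi_p)_\ast\beta\times\alpha\bigr)
=2\bigl(\mathsf A\times(p\beta+n_p\alpha)-\mathsf B\times\alpha\bigr)\ .
\end{equation}

We now write the loops $\mathsf A$ and $\mathsf B$ over $\tau_p$ as boundaries in $S$. For $\mathsf A$, we take the tube over the vertical ray from $i\infty$ to $\tau_p$, and close it by a disc inside the singular fibre. This gives a $2$-chain $R_{\mathsf A}$ with
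\[ \int_{R_{\mathsf A}}\omega_S=\int_{i\infty}^{\tau_p}h(\tau)\,d\tau\ .\]
For $\mathsf B$, note that $\tau_p$ lies on one of finitely many vertical rays. On each of these we fix a point $\tau_0$, together with a $2$-chain in $S$ whose boundary is the loop $\mathsf B$ over $\tau_0$. Such a chain exists because $H_1(S,\ZZ)=0$. Adding the tube over the segment from $\tau_0$ to $\tau_p$, we get a $2$-chain $R_{\mathsf B}$ with
\[ \int_{R_{\mathsf B}}\omega_S=\kappa+\int_{i\infty}^{\tau_p}\tau\,h(\tau)\,d\tau\ ,\]
where the constant $\kappa$ depends only on the disc and the ray.

By (\ref{class}), the cycle $Z_p^+$ is the boundary of a $3$-chain
\[ R=2\bigl(R_{\mathsf A}\times(p\beta+n_p\alpha)-R_{\mathsf B}\times\alpha\bigr)+R'\ ,\]
with $R'$ contained in the surface $C_{t_p}\times E$. The form $\omega_S\wedge\eta$ vanishes on this surface. The periods of $\eta$ over $p\beta+n_p\alpha$ and $\alpha$ are $\tau_p$ and $1$. Therefore
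\[ \int_R\omega_S\wedge\eta=-2\kappa+2\int_{\tau_p}^{i\infty}(\tau-\tau_p)\,h(\tau)\,d\tau
=-2\kappa-2\sum_{n\ge 1}\Bigl(\frac{m}{2\pi n}\Bigr)^2h_n\,q_p^n\ ,\]
where $q_p=e^{2\pi i\tau_p/m}$.

The cycle $Z_p^+-Z_p^-$ is the boundary of $R-(\iota\times\hbox{id})_\ast R$, and so $z_p$ is homologically trivial. Using $\iota^\ast\omega_S=-\omega_S$ and the compatibility of Abel--Jacobi maps with correspondences, we find
\[ \Phi(z_p)=-4\kappa-4\sum_{n\ge 1}\Bigl(\frac{m}{2\pi n}\Bigr)^2h_n\,q_p^n\quad\hbox{in}\ \C/\Lambda\ .\]
The first term takes finitely many values. Since $q_p\to 0$ and $h_1\ne 0$, the second term tends to $0$ and is non-zero for large $p$.
\end{proof}

\begin{proof}[Proof of proposition \ref{nontors}] Choose two distinct primes $\ell_1,\ell_2\equiv 5\pmod{12}$, and places of $k$ above them where $W$ has good reduction. Let $\hbox{Fr}_1,\hbox{Fr}_2\in\Gal(\Qb/k)$ be Frobenius elements at these places.

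The curve $E$ is supersingular at $\ell_i$, so its Frobenius endomorphism over $\FF_{\ell_i}$ has square $-\ell_i$. Our primes $p$ are different from $\ell_i$. Hence $\hbox{Fr}_i^2$ acts on $E[p]$ as a scalar, and preserves $G_p$. By lemma \ref{galois}(i), the element $g_i:=\hbox{Fr}_i^4$ fixes $z_p$ for every $p$. Let $M$ be the integer that lemma \ref{tors} attaches to $g_1$ and $g_2$. It does not depend on $p$.

Suppose $p$ is large and $z_p$ is torsion in $B^2(W)$. Then $M\,\Phi(z_p)=0$, and lemma \ref{aj} shows that $\varepsilon_p$ belongs to the set
\[ \bigcup_{\kappa\in\Sigma}\Bigl(-\kappa+\frac1M\,\Lambda\Bigr)\ \subset\ \C\ .\]
This set has no accumulation point, while the $\varepsilon_p$ are non-zero and tend to $0$. So this can happen for only finitely many $p$.
\end{proof}

\begin{remark} We do not claim that the constants $\kappa\in\Sigma$ are torsion in $\C/\Lambda$. Such a statement would be of Manin--Drinfeld type, and the base of $S$ is not a modular curve. The finiteness of $\Sigma$ is all that the proof uses.
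\end{remark}

\section{The main result}

\begin{theorem}\label{main} Let $N$ be a multiple of $3$. Let $V_N\subset B^2(W_N)_\QQ$ be the subspace spanned by the curves contained in fibres of $W_N\to X(N)$. Then the image of
\[ B^2_{hom}(W_N)_\QQ\ \to\ B^2(W_N)_\QQ/V_N \]
has infinite dimension. In particular, the Griffiths group of $W_N$ has infinite rank modulo CM cycles.
\end{theorem}

\begin{proof} We first take $N=3$, and show that $V_3$ is fixed pointwise by $\sigma_p$ for all large $p$. There are three kinds of fibres to consider.

The singular fibres are finitely many projective surfaces. Their curves span a finite-dimensional subspace of $B^2(W)_\QQ$. After enlarging $k$, we may assume that $\Gal(\Qb/k)$ acts trivially on this subspace. Then so does $\sigma_p$, for $p$ unramified in $k$.

Next, let $t\in Y(\C)$ be such that $C_t$ does not have complex multiplication. The N\'eron--Severi group of $C_t\times C_t$ is generated by the two factors and the diagonal. These curves move in families over $Y$. They are therefore algebraically equivalent in $W$ to the corresponding curves over $t=0$, which are fixed by $\sigma_p$.

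Finally, suppose $C_t$ has complex multiplication. Then $t\in Y(\Qb)$, and the N\'eron--Severi group of $C_t\times C_t$ is generated by the two factors and by graphs of endomorphisms. All of these are fixed by $\sigma_p$, by lemma \ref{inertia}(i). This proves our claim about $V_3$.

Using Dirichlet's theorem, we choose inductively primes $p_1<p_2<\cdots$, all congruent to $11$ modulo $12$, as follows. Each $p_i$ is large enough for proposition \ref{nontors} to apply, and is unramified in a finite extension of $k$ over which $z_{p_1},\ldots,z_{p_{i-1}}$ are defined. Suppose there is a relation
\[ r_1z_{p_1}+\cdots+r_iz_{p_i}\ \in\ V_3\ ,\qquad r_j\in\QQ\ ,\quad r_i\ne 0\ .\]
The element $\sigma_{p_i}$ fixes $V_3$ and the cycles $z_{p_j}$ with $j<i$. It sends $z_{p_i}$ to $-z_{p_i}$, by lemma \ref{galois}(ii). Applying $1-\sigma_{p_i}$ to the relation, we obtain
\[ 2r_i\,z_{p_i}=0\quad\hbox{in}\ B^2(W)_\QQ\ .\]
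This contradicts proposition \ref{nontors}. So the homologically trivial cycles $z_{p_i}$ are linearly independent modulo $V_3$.

Now let $N$ be any multiple of $3$. The family $\EE_N$ is the base change of $\EE$ along the finite \'etale map $Y(N)\to Y$. We pull back the $z_{p_i}$ along the graph of the resulting rational map $W_N\dashrightarrow W$, and get homologically trivial cycles on $W_N$.

Suppose a linear combination of these lies in $V_N$. Then there is a dense open $U\subset Y$ such that this combination is algebraically trivial on the part of $W_N$ lying over $U$. That part is a finite \'etale cover of $W_U:=W\times_{\PP^1}U$. Pushing forward, we see that the same combination of the $z_{p_i}$ vanishes in $B^2(W_U)_\QQ$. By the localization sequence for algebraic equivalence \cite[Example 10.3.4]{F}, it lies in $V_3$. Its coefficients are thus zero, by the case $N=3$.
\end{proof}

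\begin{remark} The proof depends on lemma \ref{dom}, which reflects the fact that the cusp form of weight $4$ and level $\Gamma(3)$ has complex multiplication. We do not know the answer to question \ref{ques} when $N$ is prime to $3$.
\end{remark}

\section{A corollary}

\begin{corollary}\label{cor} (i) Let $K$ be a finite extension of $\C(t)$ or of $\Qb(t)$, and let $C$ be the cubic $x^3+y^3+z^3=3txyz$ over $K$. Then the Albanese kernel of $C\times_KC$ has infinite rank.

\noindent
(ii) Let $N$ be a multiple of $3$, and $n\ge 2$. Then the $n$-fold fibre power of $\EE_N\to Y(N)$ does not have the Franchetta property. More precisely, on any fibre with transcendental $j$-invariant, the restrictions of cycles on the total space contain an infinite-dimensional space of $0$-cycles of degree $0$.
\end{corollary}

\begin{proof} (i) Extension of the base field is injective on Chow groups with $\QQ$-coefficients, so we may take $K=\C(t)$ or $K=\Qb(t)$. The group $A^2(C\times_KC)$ is then the quotient of $A^2(W)$ by the curves contained in fibres. Hence $A^2(C\times_KC)_\QQ$ surjects onto $B^2(W)_\QQ/V_3$, and the restrictions of the cycles $z_{p_i}$ are linearly independent. They have degree $0$, since the $z_{p_i}$ are homologically trivial. The group $C(K)$ is finite \cite{Sho}, so a fixed non-zero multiple of each of them lies in the Albanese kernel.

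(ii) A fibre of $\EE_N$ with transcendental $j$-invariant is a curve $C_{t_0}$ with $t_0\in\C\setminus\Qb$. It is obtained from the generic Hesse cubic by the embedding $\Qb(t)\to\C$ sending $t$ to $t_0$. By the proof of (i), the restrictions of the $z_{p_i}$ are linearly independent in $A^2(C_{t_0}\times C_{t_0})_\QQ$. This settles the case $n=2$. For $n>2$, we embed the fibre square in the $n$-fold fibre power using the zero section. This embedding has a retraction, so it is injective on the Chow groups of the fibres.
\end{proof}

\end{document}
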